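\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,tikz,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Well-posedness and norm inflation for the Zakharov system below $H^{-1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solution map of the Zakharov system in $H^s\times H^l\times H^{l-1}(\R^d)$ is not $C^2$ when $l<-\frac12$. We show that for $d=1,2$ the system is nevertheless locally well-posed in an open set of such regularities, reaching down to $l>-\frac{11}{12}$ on the line. We also prove norm inflation in new regions. Combined with a theorem of Grube, this identifies the threshold $l=\max\{s-2,\frac s5-1\}$ for $d=1$ and every $s>\frac5{12}$. For $d\ge3$ it gives ill-posedness outside the closure of the known well-posed region, with one possible exceptional point.
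\end{abstract}
\maketitle

\section{Introduction}
We study the Cauchy problem for the scalar Zakharov system
\begin{equation}\label{Z}
\begin{cases}
i\partial_tu+\Delta u=vu,\\
\partial_t^2v-\Delta v=\Delta|u|^2,
\end{cases}
\end{equation}
with $U=(u,v,\partial_tv)$ prescribed at $t=0$ in
\[
H^{s,l}=H^s(\R^d;\mathbb C)\times H^l(\R^d;\R)\times H^{l-1}(\R^d;\R).
\]
The system goes back to Zakharov's theory of Langmuir turbulence \cite{Zak}, where $u$ is the envelope of the electric field and $v$ is the deviation of the ion density from equilibrium.

This paper concerns the regularities left open by Grube's norm inflation theorem \cite{Grube}. We call \eqref{Z} \emph{well-posed} in $H^{s,l}$ if for every $R$ there is $T>0$ with two properties: solutions with $H^\infty$ data of norm less than $R$ stay smooth on $[0,T]$, and the solution map extends continuously from the open ball of radius $R$ to $C([0,T];H^{s,l})$. Otherwise it is \emph{ill-posed}. \emph{Norm inflation} means that for every $\delta>0$ there is a smooth solution on some interval $[0,T]$ with
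\[
T<\delta,\qquad \norm{U(0)}_{H^{s,l}}<\delta,\qquad\norm{U(T)}_{H^{s,l}}>\delta^{-1}.
\]
It implies ill-posedness. Note that we include $\partial_tv$ in the last norm. Among our results this matters only in Theorem~\ref{NI}(c).

\subsection{Known local well-posedness results}
For $d\le3$, Sanwal \cite{Sanwal} proved well-posedness when
\[
l>-\tfrac12,\qquad\max\{l-1,\tfrac l2+\tfrac14\}<s<l+2.
\]
Parts of the boundary are covered in \cite{GTV,BHHT,CW}. In particular, the corner $(s,l)=(0,-\frac12)$ is due to Ginibre, Tsutsumi and Velo \cite{GTV} for $d=1$ and to Bejenaru, Herr, Holmer and Tataru \cite{BHHT} for $d=2$. For $d\ge4$, Candy, Herr and Nakanishi \cite{CHN} proved well-posedness in the region
\begin{equation}\label{closed}
l\ge\tfrac d2-2,\qquad\max\{l-1,\tfrac l2+\tfrac{d-2}4\}\le s\le l+2,
\end{equation}
with two corners removed. For $d=3$, \eqref{closed} is the closure of Sanwal's region. All these results are proved by iteration, and all of them require $l\ge-\frac12$.

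\subsection{Known ill-posedness results}
For $l<-\frac12$ the solution map is not $C^2$, see \cite{Holmer} for $d=1$, \cite{BHHT} for $d=2$ and \cite{CHN} for $d\ge3$. This rules out iteration, but not continuity. Holmer \cite{Holmer} also proved norm inflation on the line. Grube \cite[Theorem 1.1]{Grube} proved norm inflation in every dimension under any one of the following conditions:
\begin{equation}\label{grube}
\begin{gathered}
2s<l+\max\{\tfrac12,\tfrac d2-1\},\ s<l+\tfrac12;\qquad s+1<l;\qquad l\le-1,\ s<-1;\qquad l<s-2,\ s>0;\\
l<\tfrac d2-2,\ l+\tfrac12\le s,\ -\tfrac d2\le s<\tfrac d2,\ s\ne0;\qquad l+s<-2,\ l+\tfrac12\le s<-\tfrac d2.
\end{gathered}
\end{equation}
Apart from boundary lines, this leaves the half-line $s=0$, $l\le-\frac12$ and, for $d=1,2$, a bounded polygon below $l=-\frac12$.

\subsection{New results}
It is natural to ask whether the whole remaining set is ill-posed. For $d=1,2$ the answer is no.

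\begin{theorem}[Well-posedness]\label{WP}
Let $l\le-\frac12$. The Zakharov system is well-posed in $H^{s,l}$ if
\begin{align*}
&d=1\quad\text{and}\quad -l-\tfrac12<s<\min\{l+2,\,5l+5\},\\
\text{or}\quad&d=2,\quad l>-\tfrac23\quad\text{and}\quad-3l-\tfrac32<s<\min\{l+2,\,6l+5\}.
\end{align*}
If the lower bound for $s$ is relaxed to $s>(d-1)(-l-\frac12)$, then smooth solutions still exist, and stay bounded in $H^{s,l}$, on a time interval that depends only on the norm of the data. In particular there is no norm inflation in this larger range.
\end{theorem}

\begin{theorem}[Norm inflation]\label{NI}
Norm inflation occurs in $H^{s,l}$ in each of the following cases:
\begin{itemize}
\item[(a)] $d=1$, $l<-\frac34$ and $s>\max\{5l+5,\frac5{12}\}$, in the Schr\"odinger part;
\item[(b)] $d\ge1$, $l<-1$, $s<1$ and $s\ne0$, in the Schr\"odinger part;
\item[(c)] $d\ge3$, $s=0$ and $-1<l<\frac d2-2$, in the wave part.
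\end{itemize}
Moreover:
\begin{itemize}
\item[(d)] if $d\ge1$, $s=0$ and $l<-1$, then the solution map has no continuous extension to any neighbourhood of the origin.
\end{itemize}
\end{theorem}

Part (b) is new only for $d=1$. Together with \cite{Sanwal} and \eqref{grube}, the two theorems give the following.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Let $d=1$ and $s>\frac5{12}$. The system is well-posed if
\[
\max\{s-2,\tfrac s5-1\}<l<\min\{2s-\tfrac12,s+1\},
\]
and norm inflation occurs if $l$ lies outside the closure of this interval.
\item[(ii)] For $d\ge3$ the system is ill-posed at every $(s,l)\ne(0,-1)$ outside the region \eqref{closed}.
\item[(iii)] In every dimension the system is ill-posed for $l<-1$.
\end{itemize}
\end{corollary}

\begin{remark}
The classification is still incomplete. Besides boundary lines and the point $(0,-1)$ for $d\ge3$, we do not decide well-posedness in the two white regions of Figure~\ref{fig}. For $d=1$ this is the set $-1\le l<-\frac12$, $l+\frac12\le s\le\min\{\frac5{12},-l-\frac12\}$. By Theorem~\ref{WP}, its part with $0<s<5l+5$ cannot be settled by norm inflation. We do not claim that our range for $d=2$ is optimal.
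\end{remark}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\fill[black!45] (0,-.5)--(.4167,-.9167)--(1.25,-.75)--(1.5,-.5)--cycle;
\fill[black!12] (-.5,-1)--(-.75,-1.25)--(-.5,-1.5)--(.5,-1.5)--(1.25,-.75)--(.4167,-.9167)--(.4167,-1)--cycle;
\draw (0,-.5)--(-.75,-1.25)--(-.5,-1.5)--(.5,-1.5)--(1.5,-.5)--cycle;
\node[above] at (0,-.5) {\scriptsize$(0,-\frac12)$};
\node[above] at (1.5,-.5) {\scriptsize$(\frac32,-\frac12)$};
\node[right] at (1.25,-.8) {\scriptsize$(\frac54,-\frac34)$};
\node[left] at (-.5,-.97) {\scriptsize$(-\frac12,-1)$};
\fill (.4167,-.9167) circle (.015);
\node[left] at (.37,-.9) {\scriptsize$(\frac5{12},-\frac{11}{12})$};
\node at (.4,-1.65) {$d=1$};
\begin{scope}[xshift=2.9cm]
\fill[black!45] (0,-.5)--(.5,-.6667)--(1,-.6667)--(1.4,-.6)--(1.5,-.5)--cycle;
\draw (0,-.5)--(-.5,-1)--(1,-1)--(1.5,-.5)--cycle;
\node[above] at (0,-.5) {\scriptsize$(0,-\frac12)$};
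\node[above] at (1.5,-.5) {\scriptsize$(\frac32,-\frac12)$};
\node[below] at (.5,-.6667) {\scriptsize$(\frac12,-\frac23)$};
\node[below] at (-.5,-1) {\scriptsize$(-\frac12,-1)$};
\node[below] at (1,-1) {\scriptsize$(1,-1)$};
\node at (.5,-1.65) {$d=2$};
\end{scope}
\end{tikzpicture}
\caption{The polygons in the $(s,l)$-plane left open in \cite{Grube}. Dark grey: well-posed. Light grey: ill-posed. White: undecided.}\label{fig}
\end{figure}

The exponent $5l+5$ has a simple origin. An $H^l$ wave of frequency $2\lambda$ can trap a Schr\"odinger wave of frequency $\lambda$ in an interval of length $\lambda^{2l+2}$, where it has height $\lambda^{-l-1}$. Two counter-propagating waves of frequency about $\lambda^2$ generate an effective potential of size $\lambda^{-4l-4}$, which feeds the trapped wave from low frequencies. The product of these two factors is $\lambda^{-5l-5}$.

For well-posedness we use that $v$ varies slowly in time, so that the \emph{temporal} frequency of $u$ is almost conserved. This principle appears in Bourgain's work on smooth time-dependent potentials \cite{Bou}, and temporal weights were introduced for \eqref{Z} in \cite{CHN}. We combine it with frequency-dependent time scales as in \cite{KT,IKT}, with the use of mass conservation as in \cite{CHT}, and with a trilinear estimate from \cite{BHHT}. The trap is a localized potential of von Neumann--Wigner type \cite{vNW}, and we detect growth by testing against a wave packet, as is done for instance in \cite{JO}. Parts (b) and (d) of Theorem~\ref{NI} use the effective potential known from homogenization, see \cite{DVW}. Part (c) uses the classical supersonic scaling, see \cite{SS}.

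\subsection{Outline}
Section~\ref{sec:not} fixes notation and records an energy inequality for smooth solutions. In Section~\ref{sec:wp} we estimate the linear Schr\"odinger flow with a rough wave potential and deduce Theorem~\ref{WP}. Section~\ref{sec:ni} contains the constructions for Theorem~\ref{NI}. The dyadic estimates are proved in the appendix.

\section{Notation and preliminaries}\label{sec:not}
We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. We use $a\wedge b=\min\{a,b\}$, $a_+=\max\{a,0\}$ and $\ip\xi=(1+|\xi|^2)^{1/2}$. The space-time Fourier transform of $f$ is $\tilde f(\tau,\xi)$, and $P_\lambda$ is a smooth spatial Littlewood--Paley projection. In mixed norms $L^pL^q$ the time variable comes first. We put
\[
\ip{f,g}=\int f\bar g\,dx,\qquad I(W,w,z)=\iint Ww\bar z\,dx\,dt.
\]

We use the classical theory of smooth solutions \cite{OT,GTV,CHN}. Data in $H^\infty$ generate a unique maximal smooth solution. It continues as long as its $H^{2j,2j-1}$ norm is bounded, where $j=1$ suffices for $d\le3$ and any $j>\frac d2+2$ suffices in general. For $d=1$ it is global \cite{SS,CHT}. The next lemma is a form of the device of Ozawa and Tsutsumi \cite{OT}.

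\begin{lemma}\label{OT}
Let $\eps,c>0$, and let $(u,v)$ be a smooth solution of
\begin{equation}\label{Zec}
i\eps\partial_tu+\Delta u=vu,\qquad\partial_t^2v-c^2\Delta v=\Delta|u|^2.
\end{equation}
Put $H=-\Delta+v$ and $Y_j=\norm{H^ju}_{L^2}+\norm{\partial_tv}_{H^{2j-2}}+c\norm{\nabla v}_{H^{2j-2}}$. Then, uniformly in $\eps$ and $c$,
\[
Y_j(t)\lesssim Y_j(0)+\int_0^t\big(\norm{(\partial_tH^j)u}_{L^2}+\norm u_{L^\infty}\norm u_{H^{2j}}\big)\,dt'.
\]
\end{lemma}
\begin{proof}
The function $z=H^ju$ solves $i\eps\partial_tz=Hz+i\eps(\partial_tH^j)u$, and $H$ is self-adjoint. For $v$ use the energy inequality and $\norm{|u|^2}_{H^{2j}}\lesssim\norm u_{L^\infty}\norm u_{H^{2j}}$.
\end{proof}

For $j=1$ and $d\le3$, the lemma and Gronwall's inequality show that a smooth solution of \eqref{Z} continues as long as $\norm u_{L^\infty}$ is bounded. For $j>\frac d2+2$, Leibniz' rule gives a polynomial $P$ with
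\begin{equation}\label{leib}
\begin{aligned}
\norm{H^ju-(-\Delta)^ju}_{L^2}&\le P(\norm v_{H^{2j-2}})\norm u_{H^{2j-2}},\\
\norm{(\partial_tH^j)u-u(-\Delta)^{j-1}\partial_tv}_{L^2}&\le P(\norm v_{H^{2j-2}})\norm{\partial_tv}_{H^{2j-3}}\norm u_{H^{2j-2}}.
\end{aligned}
\end{equation}

\section{Well-posedness}\label{sec:wp}
In this section $d\in\{1,2\}$ and $-1<l\le-\frac12$, with $l>-\frac23$ if $d=2$. Fix $r\in(-l-\frac12,\frac12)$, with $r<\frac16$ if $d=2$, and set
\[
k=\tfrac12-r,\quad\alpha=(2d-1)r,\quad\beta=1-\tfrac d2-dr,\quad s_*=\min\{1+k,4k+\beta\},\quad\Omega_\lambda=\lambda^{2dr}.
\]
Then
\begin{equation}\label{par}
0<k<l+1,\quad k+\beta>0,\quad dr\le\alpha<\tfrac12,\quad 2k-\beta\le s_*\le1+k,\quad s_*>1\text{ if }d=2.
\end{equation}
As $r\downarrow-l-\frac12$, the numbers $\alpha$ and $s_*$ tend to the lower and upper bounds for $s$ in Theorem~\ref{WP}.

Let $b=\frac12-2\eps_0$ and $b'=\frac12+\eps_0$. We write $\lambda^{a+}$ for $\lambda^{a+C\eps_0}$. The number $\eps_0>0$ is chosen last, so small that these losses respect all strict inequalities between exponents. The letter $\delta$ denotes small positive exponents.

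\subsection{Function spaces}
For waves we use
\[
\norm W_{X^{\rho,b}}=\norm{\ip\xi^\rho\ip{|\tau|-|\xi|}^b\tilde W}_{L^2},\qquad X^\rho=X^{\rho,b},\qquad\norm V_{\cV^\rho}=\norm V_{X^{\rho,b'}}+\norm{\partial_tV}_{X^{\rho-1,b'}}.
\]
We recall some standard facts, see \cite{GTV}. The $\cV^\rho$ norm controls $(V,\partial_tV)$ in $C(\R;H^\rho\times H^{\rho-1})$. Multiplication by a test function of $t$, or by the indicator of a time interval, is bounded on $X^\rho$. Fix $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. If $T\le1$ and $(\partial_t^2-\Delta)V=\Delta(1_{[0,T]}F)$, then
\begin{equation}\label{wave}
\norm{\chi_0V}_{\cV^\rho}\lesssim\norm{V(0)}_{H^\rho}+\norm{\partial_tV(0)}_{H^{\rho-1}}+T^{\eps_0}\sup_{\norm W_{X^{-\rho-1}}\le1}\Big|\iint WF\Big|.
\end{equation}

For the Schr\"odinger part let $\omega=|\tau+|\xi|^2|$ and
\[
|z|_\lambda=\norm{(1+\omega/\Omega_\lambda)^b\tilde z}_{L^2}.
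\]
Since $b<\frac12$, indicators of time intervals are bounded multipliers for this norm, uniformly in $\lambda$. For dyadic $\lambda\ge1$, let $w_\lambda$ be the Fourier restriction of $w$ to the \emph{shell} $\lambda\le(1+\tau^2+|\xi|^4)^{1/4}<2\lambda$. Put
\[
\cC=\{\omega\le\tfrac14|\tau|\}\subset\cC'=\{\omega\le\tfrac34|\tau|\}.
\]
Let $w^c$ and $w^{c'}$ be the Fourier restrictions of $w$ to these sets, and call $w^e=w-w^c$ the \emph{elliptic part}. In a shell with $\lambda\gg1$ we have $|\tau|\simeq|\xi|^2\simeq\lambda^2$ on $\cC'$, and $\omega\simeq\lambda^2$ off $\cC$. Given $(\sigma,p,\kappa)$, define
\[
m=\lambda^p(1+|\tau|/\lambda)^\kappa,\qquad[w]_\lambda=\lambda^\sigma|w^{c'}_\lambda|_\lambda+\norm{m\,\widetilde{w^e_\lambda}}_{L^2},\qquad\norm w=\sup_\lambda\,[w]_\lambda.
\]
We call this space $S^\sigma$ if $(p,\kappa)=(1,0)$, and $Z$ if $(\sigma,p,\kappa)=(s_*,1+k,2k)$. In both $S^0$ and $Z$ we have $\norm{w_\lambda}_{L^2}\lesssim\lambda^{-\sigma}\norm w$.

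\begin{lemma}[Dyadic estimates]\label{dy}
Let $\lambda\le\Lambda$. Suppose that $\tilde z,\tilde z'$ are supported in $\{\ip\xi\simeq\lambda,\ |\tau|\lesssim\lambda^2\}$ and that $\tilde W$ is supported in $\{|\xi|\lesssim\Lambda,\ |\tau|\lesssim\Lambda^2\}$. Then
\begin{gather}
\norm{Wz}_{L^2}\lesssim\Lambda^{0+}\lambda^{-\beta}\norm W_{X^0}|z|_\lambda,\qquad\norm z_{L^4}\lesssim\lambda^{dr+}|z|_\lambda,\label{bil}\\
|I(W,z,z')|\lesssim\lambda^{\alpha-\frac12+}\norm W_{X^0}|z|_\lambda|z'|_\lambda.\label{tri}
\end{gather}
\end{lemma}
The proof is in the appendix.

\begin{lemma}[Trilinear estimate]\label{T}
Let $\sigma,\sigma'\ge0$ and
\begin{equation}\label{adm}
-\tfrac12\le\gamma<\min\{\sigma+\sigma'-\alpha,\ \tfrac12+(\beta\wedge0),\ \tfrac12-dr+(\sigma\wedge\sigma')\}.
\end{equation}
Then $|I(W,w,w')|\lesssim\norm W_{X^{-1/2-\gamma}}\norm w_{S^\sigma}\norm{w'}_{S^{\sigma'}}$.
\end{lemma}
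\begin{proof}
Normalize the three norms. By symmetry it suffices to consider $w_\mu$ and $w'_\lambda$ with $\mu\lesssim\lambda$. Only the part of $W$ with $|\xi|\lesssim\lambda$ and $|\tau|\lesssim\lambda^2$ contributes. Its $X^0$ norm is $O(\lambda^{1/2+\gamma})$. We show that each case gives a negative power of $\lambda$.

Suppose a factor in a shell $\simeq\lambda$ is elliptic, so that it is $O(\lambda^{-1})$ in $L^2$. We estimate the product of $W$ with the other factor by \eqref{bil} or, if that factor is also elliptic, by Bernstein's inequality and $\frac d2-1\le-\beta$. This gives $\lambda^{\gamma-1/2+}\mu^{-\beta}$.

If both factors lie in $\cC$ and $\mu\simeq\lambda$, then \eqref{tri} gives $\lambda^{\gamma+\alpha-\sigma-\sigma'+}$.

Finally, let $\mu\ll\lambda$ and let the high factor lie in $\cC$. Then $W$ has temporal frequency $\simeq\lambda^2$, so it is $O(\lambda^{\gamma-1/2+})$ in $L^2$. By \eqref{bil} and Bernstein's inequality, the other two factors are $O(\lambda^{dr-\sigma'+})$ and $O(\mu^{(dr-\sigma)_++})$ in $L^4$. If $\sigma\ge dr$, the total exponent is negative by the last condition in \eqref{adm}. Otherwise it is at most $\gamma+\alpha-\sigma-\sigma'-k$ up to the usual loss, which is negative as well.
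\end{proof}

\subsection{The linear equation with a rough wave potential}
In the next two lemmas $\norm\cdot$ is the norm of either $S^0$ or $Z$, with the corresponding $(\sigma,p,\kappa)$, and $\lambda\gg1$. We put $w^{\rm off}=w-\sum_{\mu\simeq\lambda}w^c_\mu$, with a large implicit constant in the sum.

\begin{lemma}[Product estimates]\label{prod}
Let $k-1<\rho\le0$, $\nu=\rho+1-k$ and $\norm V_{\cV^\rho}=\norm w=1$. Then
\begin{equation}\label{pa}
\lambda^{-2}\norm{m\,\widetilde{(Vw)_\lambda}}_{L^2}\lesssim\lambda^{-\nu+}.
\end{equation}
If $\tilde z$ is supported in $\cC'$ and in shells $\simeq\lambda$, then
\begin{equation}\label{pb}
|I(V,w^{\rm off},z)|\lesssim\lambda^{-\sigma-\nu+}\big(|z|_\lambda+\norm z_{L^\infty L^2}\big).
\end{equation}
\end{lemma}
\begin{proof}
Consider the piece $w_\mu$ and put $\Lambda=\max\{\lambda,\mu\}$. We may restrict $V$ to $|\xi|\lesssim\Lambda$ and $|\tau|\lesssim\Lambda^2$. Denote the temporal frequencies of $V$ and $w$ by $\tau_V$ and $\tau'$. The definition of $\cV^\rho$ gives
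\begin{equation}\label{Vb}
\norm{\ip{\tau_V/\Lambda}V}_{X^{0,b'}}\lesssim\Lambda^{1-k-\nu},\qquad\norm{1_{|\tau_V|\simeq\Lambda^2}V}_{L^2}\lesssim\Lambda^{-1-k-\nu}.
\end{equation}
The first norm controls $L^\infty L^2$. When we move weights between factors, we replace Fourier transforms by their moduli. In all bounds below we omit the factor $\Lambda^{-\nu+}$, which takes care of the sum over $\mu$.

There are three contributions to \eqref{pa}.
\begin{enumerate}
\item For $w^c_\mu$ with $\mu\lesssim\lambda$, use $(1+|\tau|/\lambda)^\kappa\lesssim\ip{\tau_V/\lambda}\mu^\kappa$ and \eqref{bil}. This gives $\lambda^{p-1-k}\mu^{\kappa-\beta-\sigma}$.
\item For $w^c_\mu$ with $\mu\gg\lambda$, we have $|\tau_V|\simeq\mu^2$. So \eqref{Vb} gains a factor $\mu^{-1}$, and \eqref{bil} gives $\lambda^{p+\kappa-2}\mu^{-k-\beta-\sigma}$.
\item For $w^e_\mu$, use $1+|\tau|/\lambda\lesssim(\Lambda/\lambda)\ip{\tau_V/\Lambda}(1+|\tau'|/\mu)$, and apply Bernstein's inequality at the smaller of the two frequencies. This gives $\lambda^{p-2}\Lambda^{1-k}(\lambda\wedge\mu)^{d/2}\mu^{-p}(\Lambda/\lambda)^\kappa$.
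\end{enumerate}
By \eqref{par}, all three are $O(1)$ for both choices of $(\sigma,p,\kappa)$.

There are also three contributions to \eqref{pb}.
\begin{enumerate}
\setcounter{enumi}{3}
\item For $w^e_\mu$ with $\mu\gtrsim\lambda$, we have $\lambda^2\lesssim|\tau'|+|\tau_V|$, hence $\lambda^2/\mu\lesssim(1+|\tau'|/\mu)\ip{\tau_V/\mu}$. Applying \eqref{bil} to $V$ and $z$ gives $\mu^{1-k-p}(1\wedge\mu\lambda^{-2})^\kappa\lambda^{-\beta}$. This is $O(1)$ for $S^0$ and $O(\lambda^{-4k-\beta})$ for $Z$.
\item For $w_\mu$ with $\mu\ll\lambda$, we have $|\tau_V|\simeq\lambda^2$. Placing the factors in $L^2$, $L^2L^\infty$ and $L^\infty L^2$ gives $\lambda^{-1-k}\mu^{d/2-\sigma}$.
\item For $w^c_\mu$ with $\mu\gg\lambda$, we have $|\tau_V|\simeq\mu^2$. Placing the factors in $L^2$, $L^2$ and $L^\infty$ gives $\mu^{-1-k-\sigma}\lambda^{d/2}$.
\end{enumerate}
By the definition of $s_*$, all three are $O(\lambda^{-\sigma})$.
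\end{proof}

To localize in time, fix an even real Schwartz function $\varrho$ with $\varrho(0)\ne0$ and Fourier support in $[-\frac12,\frac12]$. Put
\[
h(t)=\int_0^t\varrho^2,\qquad\chi(t)=\exp\Big(-\int_0^th\Big).
\]
Then $h$ is bounded, odd and increasing, with Fourier support in $[-1,1]$, and $\chi$ is a positive Schwartz function.

\begin{lemma}[Modulation estimate]\label{mod}
If $(i\partial_t+\Delta+ih)w=Vw+V'w'$, then
\[
[w]_\lambda\lesssim\lambda^\sigma\norm{w^c_\lambda}_{L^2}+\lambda^{-\delta}\big((1+\norm V_{\cV^l})\norm w+\norm{V'}_{\cV^l}\norm{w'}\big).
\]
\end{lemma}
\begin{proof}
For $w^e_\lambda$, divide the equation by $\tau+|\xi|^2$ and use \eqref{pa} with $\nu=l+1-k>0$. The term $hw$ contributes $\lambda^{p+\kappa-2-\sigma}\norm w$, and this exponent is negative.

The part of $w^{c'}_\lambda$ with $\omega\le\Omega_\lambda$ lies in $\cC$ and is covered by the first term. By duality, the $|\cdot|_\lambda$ norm of the rest equals $|\iint(i\partial_t+\Delta)w\cdot\bar z|$. Here $\tilde z=(1+\omega/\Omega_\lambda)^b\omega^{-1}f$, where $f$ is a unit vector in $L^2$ supported in the same set as that rest. Since $2b<1$,
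\[
|z|_\lambda\lesssim\Omega_\lambda^{-1},\qquad\norm z_{L^\infty L^2}\lesssim1.
\]
Now \eqref{pb} handles $w^{\rm off}$. By \eqref{tri} and \eqref{Vb}, the terms $w^c_\mu$ with $\mu\simeq\lambda$ contribute
\[
\lambda^{1-k-\nu}\lambda^{\alpha-\frac12+}\Omega_\lambda^{-1}\lambda^{-\sigma}\norm V_{\cV^l}\norm w=\lambda^{-\sigma-\nu+}\norm V_{\cV^l}\norm w.
\]
The term $V'w'$ is treated in the same way, and $hw$ gains the factor $\Omega_\lambda^{-1}$.
\end{proof}

\begin{proposition}[Linear estimates]\label{lin}
Let $V\in C^1(\R;H^\infty)$ be real and supported in $|t|\le2$, with $\norm V_{\cV^l}\le A$. Let $u$ solve $i\partial_tu+\Delta u=Vu$ with $u(0)=u_0\in H^\infty$, and put $w=\chi u$. Then
\[
\norm w_Z\lesssim_A\norm{u_0}_{H^{s_*}},\qquad\norm w_{L^\infty H^\sigma}+\norm w_{S^\sigma}\lesssim_A\norm{u_0}_{H^\sigma}\quad(0\le\sigma<s_*).
\]
\end{proposition}
\begin{proof}
We have $(i\partial_t+\Delta+ih)w=Vw$, and all norms below are finite. Constants may depend on $A$. Mass conservation bounds $w$ in $L^2$ and in $L^\infty L^2$, and hence bounds $[w]_\lambda$ for $\lambda$ below any fixed threshold. Above a large threshold, the last term in Lemma~\ref{mod} can be absorbed. This proves the case $\sigma=0$.

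Now write $s=s_*$ and $\nu=l+1-k$. Let $P_\lambda$ have symbol $\phi(|\xi|^2/\lambda^2)$ with $\phi\in C_c^\infty(0,\infty)$. Let $\psi\in C_c^\infty(-\frac34,\frac34)$ equal $1$ on $[-\frac12,\frac12]$. Define the Fourier multipliers
\[
T_\lambda=\phi(-\tau/\lambda^2),\qquad a_\lambda=\phi(-\tau/\lambda^2)\,\psi\big((\tau+|\xi|^2)/\tau\big),
\]
and put
\[
N=\norm w_Z+\norm{u_0}_{L^2}+\sup_{\lambda}\lambda^s\big(\norm{P_\lambda w}_{L^\infty L^2}+\norm{a_\lambda w}_{L^\infty L^2}\big).
\]

\emph{Step 1: comparison at fixed time.} We claim that
\begin{equation}\label{trace}
\norm{(a_\lambda-P_\lambda)w}_{L^\infty L^2}\lesssim\lambda^{-s-\delta}N.
\end{equation}
The two symbols agree on $\tau=-|\xi|^2$. Therefore
\[
a_\lambda-P_\lambda=\sum_{M\ge\lambda}M^{-2}\pi_M(i\partial_t+\Delta),
\]
where $M$ is dyadic and the multipliers $\pi_M$ are supported in $\{|\xi|\simeq\lambda,\ |\tau|\lesssim M^2\}$ and have kernels bounded in $L^1(\R^{1+d})$. The term $hw$ contributes $O(\lambda^{-s-2}N)$. So it suffices to prove
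\[
\norm{\pi_M(Vw)}_{L^\infty L^2}\lesssim M^{2-s-\nu+}N.
\]
For $P_{\lesssim M}w$, place $V$ in $L^\infty L^2$ and $w$ in $L^\infty$. This gives $M^{1-k-\nu+(d/2-s)_++}N$, which suffices because $\max\{s,\frac d2\}\le1+k$.

It remains to treat $P_{\gg M}w$. If $d=2$, then $s>1$, and Bernstein's inequality gives the sufficient bound $M\sum_{\mu\gg M}\mu^{1-k-\nu-s}N$. If $d=1$, we decompose into shells $\mu\gg M$. For $w^c_\mu$ we have $|\tau_V|\simeq\mu^2$, and Bernstein's inequality in $t$ and $x$ gives $M^{3/2}\mu^{-k-\nu-s}N$, which is again sufficient. For $w^e_\mu$, the weight of $Z$ is $\mu^{1-k}(\mu+|\tau'|)^{2k}$, and $M+|\tau|\lesssim(\mu+|\tau'|)\ip{\tau_V/\mu}$. So \eqref{Vb} and Bernstein's inequality in $x$ give
\[
\norm{(M+|\tau|)^{2k}\widetilde{\pi_M(Vw^e_\mu)}}_{L^2}\lesssim M^{1/2}\mu^{-\nu}N.
\]
By Cauchy--Schwarz over $|\tau|\lesssim M^2$, the $L^\infty L^2$ norm is at most $C(M^{3/2-4k+}+M^{1-2k+})\mu^{-\nu}N$. This suffices because $s\le5k\le\frac12+4k$ and $s\le1+2k$. Thus \eqref{trace} holds.

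\emph{Step 2: almost conservation.} The function $g(t)=\norm{a_\lambda w(t)}_{L^2}^2$ satisfies
\begin{equation}\label{g}
g'+2hg=F:=2\Im\ip{a_\lambda(Vw),a_\lambda w}-2\Re\ip{[a_\lambda,h]w,a_\lambda w}.
\end{equation}
We claim that $|\int_JF\,dt|\lesssim\lambda^{-2s-\delta}N^2$ for every interval $J$. The commutator with $h$ gains a factor $\lambda^{-2}$. The contribution of $Vw^{\rm off}$ is bounded by \eqref{pb} with $z=a_\lambda(1_Ja_\lambda w)$.

It remains to treat $Vw'$, where $w'=w-w^{\rm off}$. By \eqref{bil},
\[
\norm{a_\lambda(Vw')}_{L^2}\lesssim\lambda^{1-k-\beta-s-\nu+}N.
\]
Write $1_J=\eta_0+\eta_1$, where $\eta_0$ is a real mollification of $1_J$ with frequencies $\ll\lambda^2$ and $\norm{\eta_1}_{L^2}\lesssim\lambda^{-1}$. Using the $L^\infty L^2$ norm of $a_\lambda w$, we see that $\eta_1$ contributes $O(\lambda^{-k-\beta-2s-\nu+}N^2)$.

In the term with $\eta_0$, split $a_\lambda w=T_\lambda w'+a_\lambda w^e$. Since $\norm{a_\lambda w^e}_{L^2}\lesssim\lambda^{-1-3k}N$, the second summand contributes $O(\lambda^{-4k-\beta-s-\nu+}N^2)$. This is acceptable because $s\le4k+\beta$. On the Fourier support of $\eta_0T_\lambda w'$ we have $a_\lambda=T_\lambda$. As $V$ is real, the first summand therefore contributes
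\[
2\Im\int\ip{[T_\lambda,V]w',\eta_0T_\lambda w'}\,dt.
\]
If $K$ is the kernel of $T_\lambda$, then
\[
[T_\lambda,V]w'(t)=-\int_\R\int_0^1t'K(t')\,\partial_tV(t-\vartheta t')\,w'(t-t')\,d\vartheta\,dt',\qquad\int|t'K(t')|\,dt'\lesssim\lambda^{-2}.
\]
Our norms are invariant under time translations. So \eqref{tri} bounds this contribution by
\[
\lambda^{-2}\lambda^{2-k-\nu}\lambda^{\alpha-\frac12+}\lambda^{-2s}N^2=\lambda^{2dr-1-\nu-2s+}N^2.
\]
Since $2dr<1$, the claim follows.

\emph{Step 3: conclusion.} Integrate \eqref{g} from $0$, using that $h(t)$ has the sign of $t$ and that $|h|\gtrsim1$ for $|t|\ge1$. With \eqref{trace} at $t=0$ we obtain
\[
\lambda^s\big(\norm{a_\lambda w}_{L^\infty L^2}+\norm{a_\lambda w}_{L^2}\big)\lesssim\norm{u_0}_{H^s}+\lambda^{-\delta}N.
\]
We have $\norm{w^c_\lambda}_{L^2}\lesssim\sum_{\mu\simeq\lambda}\norm{a_\mu w}_{L^2}$. Hence \eqref{trace} and Lemma~\ref{mod} give the same bound for $\lambda^s\norm{P_\lambda w}_{L^\infty L^2}$ and for $[w]_\lambda$. Absorbing as before, we get $N\lesssim\norm{u_0}_{H^{s_*}}$.

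Finally, apply this bound and the case $\sigma=0$ to the data $P_\mu u_0$. For the corresponding solution,
\[
\norm{P_\lambda w}_{L^\infty L^2}+|w^{c'}_\lambda|_\lambda\lesssim\big(1\wedge(\mu/\lambda)^{s_*}\big)\norm{P_\mu u_0}_{L^2}.
\]
Schur's test gives the assertion for $0<\sigma<s_*$. The elliptic part of the $S^\sigma$ norm is the same as for $\sigma=0$.
\end{proof}

\subsection{Proof of Theorem \ref{WP}}\label{pfWP}
Let $(s,l)$ lie in the larger range of the theorem. Choose $r$ so close to $-l-\frac12$ that $s<s_*$ and $2s>\alpha+l+\frac12$. In the smaller range we also arrange $s>\alpha$.

Let $(u,v)$ be a smooth solution on $[0,T]$, where $T\le1$ and $\norm{U(0)}_{H^{s,l}}<R$. Write $V=V_1+V_2$, where $V_1$ is $\chi_0$ times the free wave with the data of $v$, and $V_2$ is $\chi_0$ times the wave with zero data and source $\Delta(1_{[0,T]}|u|^2)$. Then $V=v$ on $[0,T]$. Extend $u$ to all times as the solution of the linear equation with potential $V$, and put $w=\chi u$.

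\emph{Bounds.} By \eqref{wave} and Lemma~\ref{T}, we have $\norm{V_1}_{\cV^l}\lesssim R$ and
\begin{equation}\label{V2}
\norm{V_2}_{\cV^{\gamma-1/2}}\lesssim T^{\eps_0}\norm w_{S^\sigma}^2\qquad\text{whenever \eqref{adm} holds with }\sigma'=\sigma.
\end{equation}
The choice $\sigma=s$, $\gamma=l+\frac12$ is admissible. Proposition~\ref{lin} then gives
\[
\norm V_{\cV^l}\le CR+T^{\eps_0}C(\norm V_{\cV^l})R^2.
\]
The left side depends continuously on $T$. Hence $\norm V_{\cV^l}\le CR+1$ for $T\le T(R)$, and Proposition~\ref{lin} bounds $U$ in $H^{s,l}$.

For $d=2$ the proposition also bounds $u$ in $H^\sigma\subset L^\infty$ for some $\sigma>1$, in terms of the smooth data. So the solution exists up to time $T(R)$ by Lemma~\ref{OT}. For $d=1$ it is global. This proves the second assertion of the theorem.

\emph{Differences.} Now let $s>\alpha$. Consider a second solution, marked by primes, and put
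\[
\eta=\norm{U(0)-U'(0)}_{H^{0,l}},\qquad D=\norm{w-w'}_{S^0},\qquad E=\norm{u-u'}_{L^\infty(\R;L^2)}.
\]
Constants now depend on $R$. The triple $(\sigma,\sigma',\gamma)=(s,0,0)$ satisfies \eqref{adm}. So \eqref{wave} gives
\[
\norm{V_1-V_1'}_{\cV^l}\lesssim\eta,\qquad\norm{V_2-V_2'}_{\cV^{-1/2}}\lesssim T^{\eps_0}D.
\]
We have $(i\partial_t+\Delta+ih)(w-w')=V(w-w')+(V-V')w'$. Lemma~\ref{mod} therefore yields $D\lesssim E+\eta+T^{\eps_0}D$. Since $V$ is real,
\[
\frac d{dt}\norm{u-u'}_{L^2}^2=2\Im\ip{(V-V')u',u-u'}.
\]
We integrate this identity and apply Lemma~\ref{T} twice: with $(s,s,-l-\frac12)$ to the term containing $V_1-V_1'$, and with $(s,0,0)$ to the term containing $V_2-V_2'$. The first triple is admissible by \eqref{par}, since $-l-\frac12<r\le\alpha<s$. We obtain $E^2\lesssim\eta+T^{\eps_0}D^2$. After decreasing $T(R)$, we conclude that $D+E\lesssim\eta^{1/2}$, and so
\begin{equation}\label{hol}
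\norm{U-U'}_{C([0,T];H^{0,l})}\lesssim\norm{U(0)-U'(0)}_{H^{0,l}}^{1/2}.
\end{equation}

\emph{Continuity.} Let smooth data $U^n(0)$ converge in $H^{s,l}$, and let $u_0$ be the limit of $u^n(0)$. Split $u^n(0)=P_{\le K}u_0+(u^n(0)-P_{\le K}u_0)$, and evolve both parts with the potential $V^n$. Fix $s'\in(s,s_*)$. By Proposition~\ref{lin}, the first part stays bounded in $H^{s'}$ for each fixed $K$. The second part stays small in $H^s$ if $K$ and $n$ are large. Together with \eqref{hol}, this shows that $U^n$ is a Cauchy sequence in $C([0,T];H^{s,l})$. Hence the solution map extends continuously.

The limits solve \eqref{Z} in the sense of distributions. Indeed, $V^n$ converges in $\cV^l$ and $w^n$ converges in $S^\sigma$ for $\alpha<\sigma<s$, so the products $v^nu^n$ converge by Lemma~\ref{T}.\qed

\section{Norm inflation}\label{sec:ni}
We first construct the trap. A function depending on $\lambda$ is called \emph{negligible} if each of its Schwartz seminorms is $O(\lambda^{-n})$ for every $n$.

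\begin{lemma}[Trapped wave]\label{trap}
Let $d=1$, $\theta>0$ and $1\le L\le\lambda$. Let $\zeta\in C_c^\infty(\R)$ be real and equal to $1$ near $0$. With $y=x/L$, put
\[
V^{\rm tr}(x)=-\frac{4\lambda y}L\,\zeta(\lambda^{-\theta/4}y)\sin2\lambda x,\qquad
\Psi(x)=L^{-1/2}e^{-y^2/2}\Big(\sin\lambda x-\frac y{4\lambda L}\cos3\lambda x\Big).
\]
Then $\norm{V^{\rm tr}}_{H^l}\lesssim\lambda^{l+1+3\theta/8}L^{-1/2}$. Up to a negligible function, $(-\partial_x^2+V^{\rm tr}-\lambda^2)\Psi$ is a finite sum of terms $L^{-5/2}G(y)e^{ij\lambda x}$, where $j\in\{\pm1,\pm3,\pm5\}$ and $G$ is bounded in the Schwartz space.
\end{lemma}
\begin{proof}
The first claim follows from the size, length and frequency of $V^{\rm tr}$. In the second claim, removing the cutoff $\zeta$ causes a negligible error. Put $a=e^{-y^2/2}$ and $q=2y/L$, so that $\partial_xa=-qa/2$. Then
\[
(-\partial_x^2-2\lambda q\sin2\lambda x-\lambda^2)(a\sin\lambda x)=-(\partial_x^2a)\sin\lambda x+\lambda qa\cos3\lambda x.
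\]
The corrector $-(8\lambda)^{-1}qa\cos3\lambda x$ cancels the last term. All other terms have the stated form.
\end{proof}

The next lemma shows that below $l=-1$ a vanishing wave can change the phase of $u$ in vanishing time.

\begin{lemma}[Effective potential]\label{hom}
Let $d\ge1$, $l<-1$ and $s<1$. Let $\varphi,\zeta\in C_c^\infty(\R^d)$ with $\zeta$ real. For small $\eps>0$ there are smooth solutions of \eqref{Z} on $[0,\eps^2]$ such that, as $\eps\to0$,
\[
U(0)\to(\varphi,0,0)\ \text{ in }H^{s,l},\qquad u(\eps^2)\to e^{i\zeta^2/2}\varphi\ \text{ in }H^s.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: an approximate solution.} Choose an integer $n\ge3$ with $n(-1-l)>1$ and $n(1-s)>1$. Put $\ell=\eps^n$, $\tau=t/\eps^2$, $y=x-te_1$ and $\vartheta=y_1/\ell$. We look for
\[
u=A(\tau,y)+\frac\ell\eps B(\tau,y,\vartheta),\qquad v=N(\tau,y)+\frac1{\ell\eps}Q(\tau,y,\vartheta),
\]
where $B$ and $Q$ are $2\pi$-periodic in $\vartheta$ with mean zero. Write $\mathsf D=\partial_{y_1}+\ell^{-1}\partial_\vartheta$, and let $\Delta'$ be the Laplacian in $y_2,\dots,y_d$. Then \eqref{Z} becomes
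\[
(i\eps^{-2}\partial_\tau-i\mathsf D+\mathsf D^2+\Delta')u=vu,\qquad(\eps^{-4}\partial_\tau^2-2\eps^{-2}\partial_\tau\mathsf D-\Delta')v=(\mathsf D^2+\Delta')|u|^2.
\]
Multiply the mean and the oscillating part of the first equation by $\eps^2$ and $\ell\eps$, and those of the second by $\eps^4$ and $\ell^2\eps^3$. This gives
\[
i\partial_\tau A=\frac1{2\pi}\int_0^{2\pi}QB\,d\vartheta+O(\eps),\quad\partial_\vartheta^2B=QA+O(\eps),\quad\partial_\tau^2N=O(\eps),\quad\partial_\tau\partial_\vartheta Q=O(\eps).
\]
Here $O(\eps)$ stands for $\eps$ times an expression that is polynomial in $\eps$, the unknowns, their conjugates and their derivatives.

We solve this system by formal power series in $\eps$, with $A=\varphi$, $Q=\zeta\cos\vartheta$ and $N=\partial_\tau N=0$ at $\tau=0$. The leading terms are
\[
Q_0=\zeta\cos\vartheta,\qquad N_0=0,\qquad B_0=-Q_0A_0,\qquad A_0=e^{i\tau\zeta^2/2}\varphi.
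\]
At order $\eps^j$, we first obtain the real functions $Q_j$ and $N_j$ by integration. Then $B_j+Q_0A_j$ is known, and $A_j$ solves a linear ordinary differential equation $i\partial_\tau A_j+\frac12\zeta^2A_j=$ known terms. All coefficients are smooth, compactly supported in $y$, and trigonometric polynomials in $\vartheta$.

Truncating at order $K$ gives $(u^a,v^a)$, which solves \eqref{Z} on $[0,\eps^2]$ up to residuals. Every fixed Sobolev norm of the residuals and of their time derivatives is $O(\eps^{K-C})$. Here and below, exponents denoted by $C$ do not depend on $K$. A profile of mean zero in $\vartheta$ has $H^\rho$ norm $O(\ell^{-\rho})$. So the wave data are $O(\ell^{-1-l}/\eps)$ in $H^l\times H^{l-1}$. By the choice of $n$, the pair $(u^a,v^a)$ has the two limits stated in the lemma.

Put $\Gamma=\partial_t+\partial_{x_1}$, which acts on profiles as $\eps^{-2}\partial_\tau$. Then $|u^a|+\eps|\nabla u^a|+\eps^2|\Gamma u^a|\lesssim1$. Integrating by parts once in $x_1$, we also get
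\begin{equation}\label{form}
\Big|\int v^a|f|^2\Big|+\eps^2\Big|\int(\Gamma v^a)|f|^2\Big|\lesssim\eps^{-1}\norm f_{L^2}\norm f_{H^1}.
\end{equation}

\emph{Step 2: stability.} Let $(u,v)$ be the exact solution with the same data, and put $w=u-u^a$ and $q=v-v^a$. Fix $j>\frac d2+2$. We work on a subinterval $[0,t_0]\subset[0,\eps^2]$ on which
\begin{equation}\label{boot}
\norm w_{H^{2j-1}}+\norm q_{H^{2j-2}}+\norm{\partial_tq}_{H^{2j-3}}\le1.
\end{equation}
Put
\[
\mathcal G=\norm{\nabla w}_{L^2}^2+\eps^{-2}\norm w_{L^2}^2+\norm q_{L^2}^2+\norm{\partial_tq}_{H^{-1}}^2.
\]
Since $\norm{|u|^2-|u^a|^2}_{H^1}\lesssim\mathcal G^{1/2}$, the wave equation gives
\[
\norm q_{L^2}+\norm{\partial_tq}_{H^{-1}}\lesssim\int_0^t\mathcal G^{1/2}\,dt'+\eps^{K-C}.
\]

Next, $i\Gamma w=\mathcal Hw+G$, where $\mathcal H=-\Delta+i\partial_{x_1}+v$ and $G-qu^a$ is a residual. For a large constant $C_0$ put
\[
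\mathcal E=\ip{\mathcal Hw,w}+2\Re\ip{G,w}+C_0\eps^{-2}\norm w_{L^2}^2.
\]
By \eqref{form} and \eqref{boot}, $\norm{\nabla w}_{L^2}^2+\eps^{-2}\norm w_{L^2}^2\lesssim\mathcal E+C\norm q_{L^2}^2+\eps^{K-C}$. Moreover,
\[
\mathcal E'=\int(\Gamma v)|w|^2+2\Re\ip{\Gamma G,w}+2C_0\eps^{-2}\Im\ip{G,w}\lesssim\eps^{-2}\mathcal G+\eps^{K-C}.
\]
Here we used \eqref{form} for $\Gamma v^a$, and we paired $\Gamma q\in H^{-1}$ with $|w|^2$ and $\overline{u^a}w$ in $H^1$. As $t\le\eps^2$, Gronwall's inequality gives $\mathcal G\lesssim\eps^{K-C}$.

Under \eqref{boot} we have $\norm u_{L^\infty}\lesssim1$, and all norms on the right of \eqref{leib} are $O(\eps^{-C})$. So Lemma~\ref{OT} gives $Y_j(t)\lesssim\eps^{-C}+\int_0^tY_j$. Hence $(w,q,\partial_tq)$ is $O(\eps^{-C})$ in $H^{2j,2j-1}$. Interpolating with the bound for $\mathcal G$, we find that the left side of \eqref{boot} tends to zero if $K$ is large. By continuity the solution exists on $[0,\eps^2]$, and $w\to0$ in $H^1$.
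\end{proof}

\subsection{Proof of Theorem \ref{NI}}

\textbf{(a)} We keep $u(0)$ fixed and show that $u$ becomes large. Lowering $l$ only makes the wave data smaller, so we may assume $-\frac{11}{12}<l<-\frac34$ and $s>5l+5$. Let $\theta>0$ be small. We use Section~\ref{sec:wp} with $k=l+1-\theta$, so that $s_*=5k$ and $\alpha=r=\frac12-k$. Since $l>-\frac{11}{12}$, the difference $s_*-\alpha$ is bounded below independently of $\theta$. Put $k_1=l+1+\theta$. For large $\lambda$ set
\[
L=\lambda^{2k_1},\qquad\xi_0=\lambda+\tfrac12,\qquad M=\tfrac12\xi_0^2,\qquad M_\pm=M\pm\tfrac12\xi_0.
\]
Fix a nonzero $\varphi\in C_c^\infty(\R)$ with $\varphi\ge0$, and put
\[
V^{\rm hf}=M^{1-k_1}\big[\varphi(x-t)\cos M_+(x-t)+\varphi(x+t)\cos M_-(x+t)\big].
\]
Let $(u,v)$ be the solution whose wave data are those of the free wave $V^{\rm tr}(x-t)+V^{\rm hf}$, and whose Schr\"odinger datum is a fixed, arbitrarily small positive multiple of $\varphi$. The wave data tend to zero in $H^l\times H^{l-1}$ as $\lambda\to\infty$.

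We use the notation of Section~\ref{pfWP}, on an interval $[0,T]$ independent of $\lambda$. There $v=V^{\rm tr}(x-t)+V^{\rm hf}+V_2$. By Proposition~\ref{lin} and \eqref{V2} with $\gamma=r+\delta_1$,
\begin{equation}\label{apr}
\norm w_Z+\norm w_{L^\infty H^{5k-\theta}}+\norm{V_2}_{\cV^{-k+\delta_1}}\lesssim1,
\end{equation}
where $\delta_1\in(0,k)$ does not depend on $\theta$. Lemma~\ref{prod} applies to $V_2$ with $\nu\ge\frac12$. By \eqref{hol}, $u$ converges in $C([0,T];L^2)$ to the solution $u_\infty$ with zero wave data. Choose $\eta\in C_c^\infty(0,T)$ with $\eta\ge0$, supported so close to $0$ that
\begin{equation}\label{nonzero}
\iint u_\infty\,\eta(t)\varphi(x-t)\varphi(x+t)\,dx\,dt\ne0.
\end{equation}

Put $z_0=e^{i(x/2-t/4-\lambda^2t)}\Psi(x-t)$ and $z=\eta z_0$. By Galilean invariance and Lemma~\ref{trap}, the residual $f=(i\partial_t+\partial_x^2-V^{\rm tr}(x-t))z_0$ has $H^{-\sigma}$ norm $O(L^{-2}\lambda^{-\sigma})$ for each $\sigma\ge0$. Testing the Schr\"odinger equation against $z$ gives
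\begin{equation}\label{test}
-i\int\eta'\ip{u,z_0}\,dt=I(V^{\rm hf},u,z)+I(V_2,u,z)-\int\eta\ip{u,f}\,dt.
\end{equation}
We call a term an \emph{error} if it is $O(\lambda^{-5k-\delta_2})$ with $\delta_2>0$ independent of $\theta$. The last term in \eqref{test} is an error by \eqref{apr}.

Up to negligible functions, every test function below is a finite sum of wave packets, each with space-time Fourier support within distance $\lambda^\theta$ of its carrier frequency. Passing from $u$ to $w$ merely replaces $\eta$ by $\eta/\chi$.

\emph{The term with $V_2$.} The two packets in $z$ that come from $\sin\lambda x$ have their carrier frequencies on the parabola $\tau=-\xi^2$. They are bounded in $|\cdot|_\lambda$ and in $L^\infty L^2$. For these packets, \eqref{pb} shows that $w^{\rm off}$ contributes an error. By \eqref{tri}, the rest of $w$ contributes
\[
O(\lambda^{k-\delta_1}\lambda^{r-\frac12+}\lambda^{-5k})=O(\lambda^{-5k-\delta_1+}).
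\]
The corrector in $z$ has $L^2$ norm $O(\lambda^{-1}L^{-1})$ and lies in shells $\simeq\lambda$, with $|\tau|\simeq\lambda^2$. There, $V_2w$ has $L^2$ norm $O(\lambda^{1-3k-\nu+})$ by \eqref{pa}. So $I(V_2,u,z)$ is an error.

\emph{The main term.} The function $F=V^{\rm hf}z$ has frequencies with $\big||\xi|-M\big|\lesssim\lambda$ and $|\tau|\lesssim M$, and $\norm F_{L^2}\lesssim M^{1-k_1}L^{-1/2}$. Therefore
\[
F=-M^{-2}(i\partial_t+\partial_x^2)F+F',\qquad\norm{F'}_{L^2}\lesssim\lambda^{-1}\norm F_{L^2},
\]
where $F'$ has the same frequencies as $F$. Using the equation for $u$ once more, we get
\[
I(V^{\rm hf},u,z)=\iint u\bar F=-M^{-2}I(v,u,F)+\iint u\overline{F'}.
\]
At these frequencies $w$ is elliptic and has $L^2$ norm $O(M^{-1-k})$. Also $M^{-1-k}\norm F_{L^2}\lesssim\lambda^{-5k}$. Hence the term with $F'$ is an error. The part $V^{\rm tr}$ of $v$ gives an error because $\norm{V^{\rm tr}}_{L^\infty}\lesssim\lambda$, and the part $V_2$ gives an error by \eqref{pa}. We are left with
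\[
-M^{-2}\iint u\,(V^{\rm hf})^2\,\bar z.
\]

The function $M^{-2}(V^{\rm hf})^2z$ is a finite sum of packets with compact support and amplitude $O(\lambda^{-5k_1})$. The phases occurring in $(V^{\rm hf})^2$ are
\[
0,\quad\pm2M_+(x-t),\quad\pm2M_-(x+t),\quad\pm(2Mx-\xi_0t),\quad\pm(\xi_0x-\xi_0^2t).
\]
The phases occurring in $z$ are $(\frac12+j\lambda)x-(\lambda^2+j\lambda+\frac14)t$ with $j=\pm1,\pm3$. For $j=1$ this equals $\xi_0x-\xi_0^2t$, so exactly one combination has phase zero. All other combinations lie in shells $\gtrsim\lambda$, where $w$ is $O(\lambda^{-5k})$ in $L^2$, and so they give errors. The combination with phase zero contributes a nonzero constant times
\[
M^{-2k_1}L^{-1/2}\iint u\,\eta(t)\varphi(x-t)\varphi(x+t)e^{-(x-t)^2/(2L^2)}\,dx\,dt.
\]
This integral converges to \eqref{nonzero}.

Choose $\theta$ so small that $5k_1<\min\{s,5k+\delta_2\}$. Since $\norm{z_0(t)}_{H^{-s}}\lesssim\lambda^{-s}$, the identity \eqref{test} yields
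\[
\sup_{t\in\operatorname{supp}\eta}\norm{u(t)}_{H^s}\gtrsim\lambda^{s-5k_1}\to\infty.
\]
The support of $\eta$ can be taken arbitrarily close to $0$, so (a) follows.\medskip

\textbf{(b)} Fix a nonzero $\varphi\in C_c^\infty$, and choose $\zeta$ with $\nabla\zeta^2\ne0$ on the support of $\varphi$. The functions $\varphi_\mu=e^{i\mu\zeta^2/2}\varphi$ have fixed modulus and tend weakly to zero in $L^2$ as $|\mu|\to\infty$. By Rellich's theorem, $\norm{\varphi_\mu}_{H^s}\to\infty$ if $s>0$, and $\norm{\varphi_\mu}_{H^s}\to0$ if $s<0$. Apply Lemma~\ref{hom} with $\sqrt\mu\,\zeta$ in place of $\zeta$, for large $\mu$. If $s>0$, start from a small multiple of $\varphi$. If $s<0$, take $\varphi$ large and start from $\varphi_{-\mu}$.\medskip

\textbf{(c)} Choose $\varphi,\zeta\in C_c^\infty$, with $\zeta$ real and $\norm\varphi_{L^2}=1$, such that $\norm{\nabla\varphi}_{L^2}^2-\int\zeta|\varphi|^2\le-2$. Fix $0<\theta<l+1$. For large $M$ put
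\[
a=M^{d/2-\theta},\qquad\eps=a/M^2,\qquad c=M/a.
\]
Since $\theta<\frac d2-1$, we have $c\to0$. Let $(\underline u,\underline v)$ solve \eqref{Zec} with data $(\varphi,-\zeta,0)$. Then
\[
u=a\,\underline u(at,Mx),\qquad v=M^2\underline v(at,Mx)
\]
solves \eqref{Z}. Its data have norm $O(M^{-\theta}+M^{l+2-d/2})=o(1)$ in $H^{0,l}$.

Fix $j>\frac d2+2$. By \eqref{leib} and interpolation, $\norm{\underline u}_{H^{2j}}$ is bounded by a polynomial in $Y_j+\norm{\underline v}_{H^{2j-2}}$. So Lemma~\ref{OT} shows that the solution exists on an interval $[0,t_0]$ independent of $M$. On this interval $\underline v$ and $\partial_t\underline v$ are uniformly bounded in $H^{2j-2}\subset L^\infty$.

The quantity $\int(|\nabla\underline u|^2+\underline v|\underline u|^2)$ is initially at most $-2$, and its derivative is $\int\partial_t\underline v\,|\underline u|^2=O(1)$. Also $\underline v=-\zeta+O(t)$ uniformly. After decreasing $t_0$ we therefore have $\int\zeta|\underline u|^2\ge1$ on $[0,t_0]$.

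Choose a real Schwartz function $g$, with Fourier support in a compact annulus, such that $\norm{\Delta g-\zeta}_{L^\infty}\le\frac12$. For large $M$,
\[
\int\partial_t\underline v(t_0)\,g\,dx=\int_0^{t_0}\!\!\int(|\underline u|^2+c^2\underline v)\Delta g\,dx\,dt\ge\frac{t_0}2-O(c^2)\ge\frac{t_0}4.
\]
Testing $\partial_tv$ against $g(M\cdot)$ at the time $t_0/a\to0$, we obtain
\[
\norm{\partial_tv(t_0/a)}_{H^{l-1}}\gtrsim aM^{l+1-d/2}=M^{l+1-\theta}\to\infty.
\]

\textbf{(d)} Let $\varphi\in C_c^\infty$ be nonzero and arbitrarily small. Choose $\zeta$ with $e^{i\zeta^2/2}\varphi\ne\varphi$. If the solution map were continuous at $(\varphi,0,0)$ with values in some $C([0,T];H^{0,l})$, then the solutions of Lemma~\ref{hom} would satisfy $u(\eps^2)\to\varphi$ in $L^2$. This contradicts the lemma.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
In (i), the conditions $s>\frac5{12}$ and $l>\frac s5-1$ imply $s>-l-\frac12$. So well-posedness follows from Theorem~\ref{WP} and \cite{Sanwal}. Norm inflation follows from \eqref{grube}, except when $s-2\le l<\frac s5-1$. In that case $l<-\frac34$ and Theorem~\ref{NI}(a) applies.

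In (ii), the conditions \eqref{grube} cover all points outside \eqref{closed} except those with $s=0$ and $l\le-\frac12$. For these use Theorem~\ref{NI}(c) and (d).

In (iii), use Theorem~\ref{NI}(b) and (d) for $s<1$, and \eqref{grube} for $s\ge1$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{dy}}
For $\lambda\simeq1$ the estimates follow from Bernstein's inequality, so let $\lambda\gg1$. Decompose into dyadic pieces with $\ip{\tau\pm|\xi|}\simeq L_0$ for $W$, and with $\ip\omega\simeq L_1$ and $\ip\omega\simeq L_2$ for $z$ and $z'$.

Fix $(\tau,\xi)$. Along rays in the region $|\xi'|\simeq\lambda$, the function $\xi'\mapsto\tau+|\xi'|^2\pm|\xi-\xi'|$ has derivative $\simeq\lambda$. So the set where it is $O(L)$ has measure $O(\lambda^{d-2}L)$. By Cauchy--Schwarz in the convolution,
\begin{equation}\label{A1}
\norm{Wz}_{L^2}\lesssim\lambda^{d/2-1}(L_0L_1)^{1/2}\norm W_{L^2}\norm z_{L^2}.
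\end{equation}
For $d=2$, the same argument gains a factor $A^{-1/2}$ if $z$ lies in a sector of aperture $A^{-1}$. It gains $\lambda^{-1/2}$ if $W$ has spatial frequency $O(1)$. The Strichartz estimates give $\norm z_{L^4}\lesssim L_1^{1/2}\norm z_{L^2}$.

Summing over $L_0\lesssim\Lambda^2$ costs $\Lambda^{0+}\norm W_{X^0}$, and summing over $L_1\lesssim\lambda^2$ costs $\lambda^{0+}\Omega_\lambda^{1/2}|z|_\lambda$. This proves \eqref{bil}. In \eqref{tri} we may take $\Lambda\simeq\lambda$. For $d=1$ it follows from \eqref{bil}, since then $-\beta=\alpha-\frac12$.

For $d=2$ we use the following result, \cite[Proposition 4.4]{BHHT}. Let $W$ have dyadic spatial frequency between $64$ and $O(\lambda)$, and let $L_0,L_1,L_2\lesssim\lambda^2$. Let $64\le A\ll\lambda$. Suppose that $z$ and $z'$ lie in double sectors of aperture $\simeq A^{-1}$ whose axes form an angle between $16\pi/A$ and $32\pi/A$. Then
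\begin{equation}\label{A2}
|I(W,z,z')|\lesssim\lambda^{-1}A^{1/2}(L_0L_1L_2)^{1/2}\norm W_{L^2}\norm z_{L^2}\norm{z'}_{L^2}.
\end{equation}

By symmetry assume $L_1\le L_2$, and let $A_0$ be a small multiple of $\lambda L_2^{-1/2}$. We claim that
\begin{equation}\label{A3}
|I(W,z,z')|\lesssim\lambda^{-\frac12+}(L_0L_1)^{1/2}L_2^{1/4}\norm W_{L^2}\norm z_{L^2}\norm{z'}_{L^2}.
\end{equation}
If $A_0<64$, or if $W$ has spatial frequency $O(1)$, this follows from \eqref{A1} and its refinement. Otherwise make a Whitney decomposition of the angle between the lines through the frequencies of $z$ and $z'$, down to the scale $A_0^{-1}$. Apply \eqref{A2} to the separated pairs of sectors, and apply \eqref{A1} with the gain $A_0^{-1/2}$ to the remaining pairs. At each scale, sum over the sectors by Cauchy--Schwarz. This proves \eqref{A3}.

Finally, $L_1^{1/2}L_2^{1/4}\le(L_1L_2)^{3/8}$ and $\frac38<b$. So summing \eqref{A3} over the modulations gives the constant $\lambda^{-1/2+}\Omega_\lambda^{3/4}=\lambda^{\alpha-1/2+}$, which is \eqref{tri}.\qed

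\begin{thebibliography}{99}
\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer and D. Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity 22 (2009), 1063--1089; arXiv:0811.3047.
\bibitem{Bou} J. Bourgain, \emph{On growth of Sobolev norms in linear Schr\"odinger equations with smooth time dependent potential}, J. Anal. Math. 77 (1999), 315--348.
\bibitem{CHN} T. Candy, S. Herr and K. Nakanishi, \emph{The Zakharov system in dimension $d\ge4$}, J. Eur. Math. Soc. 25 (2023); arXiv:1912.05820.
\bibitem{CW} Z. Chen and S. Wu, \emph{Local well-posedness for the Zakharov system in dimension $d=2,3$}, arXiv:2103.15347.
\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein--Gordon--Schr\"odinger systems}, Trans. Amer. Math. Soc. 360 (2008), 4619--4638.
\bibitem{DVW} V. Duch\^ene, I. Vuki\'cevi\'c and M. I. Weinstein, \emph{Scattering and localization properties of highly oscillatory potentials}, Comm. Pure Appl. Math. 67 (2014), 83--128.
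\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.
\bibitem{Grube} F. Grube, \emph{Norm inflation for the Zakharov system}, arXiv:2203.09823.
\bibitem{Holmer} J. Holmer, \emph{Local ill-posedness of the 1D Zakharov system}, Electron. J. Differential Equations 2007, No. 24, 1--22.
\bibitem{IKT} A. D. Ionescu, C. E. Kenig and D. Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. 173 (2008), 265--304.
\bibitem{JO} I.-J. Jeong and S.-J. Oh, \emph{Illposedness for dispersive equations: degenerate dispersion and Takeuchi--Mizohata condition}, arXiv:2308.15408.
\bibitem{KT} H. Koch and N. Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. 2003, 1449--1464.
\bibitem{vNW} J. von Neumann and E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. 30 (1929), 465--467.
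\bibitem{OT} T. Ozawa and Y. Tsutsumi, \emph{Existence and smoothing effect of solutions for the Zakharov equations}, Publ. Res. Inst. Math. Sci. 28 (1992), 329--361.
\bibitem{Sanwal} A. Sanwal, \emph{Local well-posedness for the Zakharov system in dimension $d\le3$}, arXiv:2103.09259.
\bibitem{SS} C. Sulem and P.-L. Sulem, \emph{The nonlinear Schr\"odinger equation: self-focusing and wave collapse}, Springer, 1999.
\bibitem{Zak} V. E. Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP 35 (1972), 908--914.
\end{thebibliography}
\end{document}
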